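\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\newcommand{\bG}{\mathbf G}\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\tC}{\mathsf C}\newcommand{\w}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\spa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\PSp}{PSp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
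\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title[The inductive Alperin--McKay--Navarro condition in type $\tC$]
{The inductive Alperin--McKay--Navarro condition for finite simple groups of type $\tC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the simple groups $\PSp_{2n}(q)$, $n\geq2$, other than $\Sp_4(2^f)$, satisfy the
inductive Alperin--McKay--Navarro condition at every prime. This condition contains the inductive
McKay, Alperin--McKay and Galois--McKay conditions. A count of conjugacy classes in a coset, through
Shintani descent, controls the Galois action on extensions of characters to field automorphisms.
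Harish-Chandra theory identifies the blocks of those extensions.
\end{abstract}
\maketitle

\section{Introduction}

The McKay conjecture is now a theorem \cite{CS25}, and attention has moved to its refinements. Let
$\ell$ be a prime. Let $\cH\leq\Gal:=\Gal(\QQ^{\rm ab}/\QQ)$ consist of the automorphisms acting on
$\ell'$-roots of unity as a power of $\xi\mapsto\xi^\ell$. The Alperin--McKay--Navarro conjecture
\cite{Na04} predicts a bijection between the height zero characters of an $\ell$-block and those of
its Brauer correspondent, commuting with the stabilizer of the block in $\cH$. Chen \cite{Ch26} has
reduced it to a condition on simple groups, the \emph{iAMN condition}. This contains the inductive
McKay \cite{IMN}, Alperin--McKay \cite{Sp13} and Galois--McKay \cite{NSV} conditions.

For groups of type $\tC$ the inductive McKay condition is the main theorem of Cabanes--Sp\"ath
\cite{CS17}. It has been strengthened in two separate directions. The inductive Alperin--McKay
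condition is treated by Brough--Ruhstorfer \cite{BR23}, after \cite{CSFS}, and by Ruhstorfer
\cite{Ru25} for $\ell=2$. The inductive Galois--McKay condition is known in the defining
characteristic \cite{Ru21,Jo22} and for $\ell=2$ \cite{RSF}, and for type $\tC$ it is the subject of
Ruhstorfer's recent paper \cite{Ru26}; see also \cite{RSST}. These results together do not give the
iAMN condition. It asks for Galois equivariance in blocks of every defect, and it asks that one pair of
projective representations respect both the blocks and the Galois action. To our knowledge it has only
been verified for some sporadic groups and for Suzuki and small Ree groups in their defining
characteristic \cite{Ch26}.

\begin{thmA}\label{A}
Let $S=\PSp_{2n}(q)$ with $n\geq2$, and with $n\geq3$ if $q$ is even. Then $S$ satisfies the iAMN
condition of \cite{Ch26} for every prime $\ell$.
\end{thmA}

We do not settle the groups $\Sp_4(2^f)$, which have an exceptional graph automorphism.

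Section~\ref{gen} gives a criterion modelled on \cite[2.12]{Sp12} and \cite[\S3]{RSST}. Its new part
isolates the block condition as one linear character. Section~\ref{glo} concerns the global side. There
we adapt the counting idea of \cite{CS17} to a coset of $\Sp_{2n}(q)$ in its extension by a field
automorphism (Theorem~\ref{count}). As local subgroups we mostly use products of wreath products of
smaller symplectic groups, so that the global results apply to them too. Section~\ref{tools} collects
the tools for this. Sections~\ref{odd} and~\ref{two} treat odd primes and the prime $2$, and
Section~\ref{end} concludes. We have not had access to the text of \cite{Ru26}, and Sections~\ref{glo}
and~\ref{tools} may overlap with it.

\section{Notation and general considerations}\label{gen}

We fix a large enough $\ell$-modular system with valuation ring $\cO$ and residue field $\Bbbk$. We
write $\chi^{(h,\sigma)}(x)=\chi(hxh^{-1})^\sigma$ for $\sigma\in\Gal$. The set of extensions of $\chi$
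to a group $J$ is $\Ext(\chi,J)$. The set of height zero characters in blocks of $G$ with defect group
$D$ is $\Irr_0(G\mid D)$. For $z=\sum z_xx$ in a group algebra, $z\cap H=\sum_{x\in H}z_xx$.

\subsection{The inductive condition}
Let $G\lhd A=GH$ with $C_A(G)\leq H$, and $M=G\cap H$. Let $\chi\in\Irr(G)$ and $\psi\in\Irr(M)$ have
the same stabilizer in $H\times\cH$. Consider projective representations $\cP$ of $A_\chi$ and $\cP'$
of $H_\psi$ over $\QQ^{\rm ab}$, associated with $\chi$ and $\psi$, whose factor sets take values in
roots of unity. We call $(\cP,\cP')$ a \emph{central pair} if:
\begin{enumerate}[(C1)]
\item the two factor sets agree on $H_\psi$;
\item $\cP$ and $\cP'$ are given by the same scalars on $C_A(G)$;
\item for $(h,\sigma)\in(H\times\cH)_\chi$, the function $\mu$ on $A_\chi/G$ such that
$x\mapsto\cP(hxh^{-1})^\sigma$ is similar to $\mu\cP$ agrees with the analogous function for $\cP'$.
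\end{enumerate}
It is a \emph{block pair} if moreover $\bl(\chi)$ and $\bl(\psi)$ have a common defect group $D$ with
$N_G(D)\leq M$, and
\begin{enumerate}[(C4)]
\item $\bl(\xi')^J=\bl(\xi)$ whenever $G\leq J\leq A_\chi$ and $\xi,\xi'$ are afforded by
$\mathcal Q\otimes\cP|_J$ and $\mathcal Q\otimes\cP'|_{J\cap H}$, for an irreducible projective
representation $\mathcal Q$ of $J/G$ with the inverse factor set.
\end{enumerate}

\begin{defn}[{\cite[\S1]{Ch26}}]\label{def}
Let $G$ be the universal covering group of a simple group $S$. The iAMN condition for $S$ and $\ell$
requires, for each non-central radical $\ell$-subgroup $D$, an $\Aut(G)_D$-stable subgroup
$N_G(D)\leq M<G$ and an $\Aut(G)_D\times\cH$-equivariant bijection
$\Omega\colon\Irr_0(G\mid D)\to\Irr_0(M\mid D)$. It must preserve central characters and the Brauer
correspondence. Moreover $\chi$ and $\Omega(\chi)$, seen as characters of $G/W$ and $M/W$ with
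$W=Z(G)\cap\ker\chi$, must admit a block pair in $(G/W)\rtimes\Aut(G)_{D,\chi^\cH}$.
\end{defn}

If no block has defect group $D$, then $M=N_G(D)$ works trivially. The next lemma is a form of Dade's
theory of block extensions \cite{Da73}; compare \cite[4.4]{NS14}. If $z\in\cO A_\chi$ commutes with
$G$, then $\cP(z)$ and $\cP'(z\cap H)$ are scalar. Let $\omega(z),\omega'(z)\in\Bbbk$ be the residues of
these scalars.

\begin{lem}\label{nu}
Let $(\cP,\cP')$ be a central pair. Assume that $\bl(\psi)^G=\bl(\chi)$, that $D$ is a defect group of
both blocks, and that $N_A(D)\leq H$. The cosets of $G$ supporting some $z$ with $\omega(z)\neq0$ form
a subgroup $B$ of $GC_A(D)$, which fixes every character of $\bl(\chi)$. There is a homomorphism
$\nu\colon B/GC_A(G)\to\Bbbk^\times$ with $\omega(z)=\nu(x)\omega'(z)$ for $z$ supported on
$xG\subseteq B$. If $\nu=1$, then $(\cP,\cP')$ is a block pair.
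\end{lem}

\begin{proof}
On elements supported on single cosets, $\omega$ is multiplicative up to the factor set. So is
$\omega'$. Indeed $\Br_D$ is multiplicative, so $(zz')\cap H-(z\cap H)(z'\cap H)$ is, over $\Bbbk$, a
combination of $M$-class sums not meeting $C_A(D)$. These act as zero because $D$ is a defect group of
$\bl(\psi)$. Also $\omega=\omega'$ on $Z(\cO G)$.

Let $z,z'$ be supported on a coset of order $r$. Considering $z^r$ shows that $\omega(z)\neq0$ if and
only if $\omega'(z)\neq0$. In that case $z$ meets $C_A(D)$, and $z\bl(\chi)$ is invertible, so the coset
acts on the block algebra by inner automorphisms. Considering $z'z^{r-1}$ shows that
$\omega(z)/\omega'(z)$ depends only on the coset. This defines $\nu$, which is trivial on $C_A(G)$ by
(C2). If $\nu=1$, split a class sum $K$ of $J$ along the cosets of $G$. The central characters of $\xi$
at $K$ and of $\xi'$ at $K\cap H$ are then seen to agree in $\Bbbk$, which is (C4).
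\end{proof}

\begin{lem}\label{transfer}
Let $G$ be as in Definition~\ref{def}, with $|Z(G)|\leq2$. Assume that $A$ induces $\Aut(G)$, that
$N_A(D)\leq H$ and that $M\neq G$. Let $\Omega$ be an $N_A(D)\times\cH$-equivariant bijection with
$\bl(\Omega(\chi))^G=\bl(\chi)$, such that $\chi,\Omega(\chi)$ always admit a central pair in $A$ with
$\nu=1$. Then the iAMN condition holds at $D$.
\end{lem}

\begin{proof}
Lift each $\gamma\in\Aut(G)_D$ to $\dot\gamma\in N_A(D)$, with $\dot1=1$. Consider
$g\gamma\mapsto\cP(g)\cP(\dot\gamma)$ and $m\gamma\mapsto\cP'(m)\cP'(\dot\gamma)$. Two lifts of an
automorphism differ by an element of $C_A(G)$, so by (C2) this is a central pair in
$G\rtimes\Aut(G)_D$. The map $g\gamma\mapsto g\dot\gamma$ respects $G$-class sums and intersection
with the local subgroups, so again $\nu=1$. Finally $W$ is central, and block induction is compatible
with central quotients \cite[2.4]{NS14}.
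\end{proof}

\subsection{A criterion for symplectic groups}
\begin{notation}\label{not}
Let $q=p^f$ with $p\neq\ell$, and $\bG=\Sp_{2n}(\overline\FF_p)$. Let $F_0$ raise matrix entries to the
$p$-th power, $F=F_0^f$, $G=\bG^F=\Sp(V)$ and $\w G=\CSp(V)$. Put $A=\w G\rtimes E$, where
$E=\spa{F_0}$ is taken of order $2f$. Thus $F$ is a central involution, and
$C_A(G)=Z(\w G)\times\spa F$. Subspaces called \emph{standard} are spanned by vectors of the fixed
symplectic basis.

For $a\in\FF_p^\times$ let $\delta_a=\operatorname{diag}(aI_n,I_n)\in\w G$; it commutes with $E$. Define
$a(\sigma)$ by $\zeta^\sigma=\zeta^{a(\sigma)}$ for $\zeta^p=1$, and put
\[\cG=\{(F_0^i\delta_{a(\sigma)},\sigma)\mid i\in\mathbb Z,\ \sigma\in\Gal\},\qquad
\cG_\ell=\cG\cap(A\times\cH).\]
These groups are abelian. Let $\kappa\in\cG$ be the pair formed by $\delta_{-1}$ and complex
conjugation. Given $\chi\in\Irr(G)$, write $E_\chi=\spa\tau\times E_{\rm odd}$, where $E_{\rm odd}$ has
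odd order, $\tau=F_0^{f/k}$ and $k$ is a power of $2$. So $\tau^k=F$. Put $q_1=p^{f/k}$.
\end{notation}

We will see in Theorem~\ref{labels} that $(A\times\Gal)_\chi=\w G_\chi\cG_\chi$. In particular
$A_\chi=\w G_\chi E_\chi$. Let $H,M,\chi,\psi$ be as in 2.1, and put
$\Sigma=(G\cG_\ell)_\chi\cap(H\times\cH)$. Let $J$ be a group between $G$ and $\w G_\chi$, or between
$G$ and $GE_\chi$. A \emph{matching on $J$} is a bijection $\Ext(\chi,J)\to\Ext(\psi,J\cap H)$ that
commutes with $\Sigma$ and with multiplication by $\Irr(J/G)$, and that preserves the character induced
on $C_J(G)$. Matchings on complementary Hall subgroups of $J/G$ combine to a matching on $J$. If $k=1$
there is an obvious matching on $G\spa\tau=G\times\spa F$.

\begin{prop}\label{crit}
Assume that $\bl(\psi)^G=\bl(\chi)$, with common defect group $D$ and $N_A(D)\leq H$. Matchings on
$\w G_\chi$ and on $GE_\chi$ yield a central pair. If $\nu|_{B\cap E}$ comes from an $\cH$-invariant
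linear character of $E_\chi/\spa F$, then there is a central pair with $\nu=1$.
\end{prop}

\begin{proof}
Take representations $\cP_1$ of $\w G_\chi$ and $\cP_2$ of $GE_\chi$ extending the same representation
affording $\chi$, and set $\cP(xy)=\cP_1(x)\cP_2(y)$. Define $\cP'$ likewise from the matched
extensions of $\psi$. The factor set of $\cP$ is determined by the linear characters by which the
elements of $GE_\chi\cap H\leq\Sigma$ multiply the character of $\cP_1$. This gives (C1), and (C2) is
clear. For $\alpha\in\Sigma$ the function in (C3) is $xy\mapsto\mu_1(x)\mu_2(y)$, where $\alpha$
multiplies the character of $\cP_i$ by $\mu_i$. For $\alpha\in\w G_\chi\cap H$ it is determined by the
factor set. These elements generate $(H\times\cH)_\chi$, so (C3) holds.

The group $A_\chi/GC_A(G)$ is the direct product of $E_\chi/\spa F$ and a group of order at most $2$.
Multiplying $\cP'$ by an $\cH$-invariant linear character of it preserves (C1)--(C3) and divides $\nu$
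by that character. So we may assume that $\nu$ is trivial on $B\cap E$. Then $\nu$ is trivial or is the
restriction of the sign character of the factor of order $2$, which we remove in the same way.
\end{proof}

The restriction of $\nu$ to $B\cap J$ depends only on the matching on $J$. For matched extensions
$\wh\chi,\wh\psi$ we have $\omega(z)=\wh\chi(z)/\chi(1)$ and $\omega'(z)=\wh\psi(z\cap H)/\psi(1)$,
reduced to $\Bbbk$.

\section{The global condition in type $\tC$}\label{glo}

In this section $n$ and $q$ are arbitrary.

\subsection{Characters}
By a \emph{class} we mean an orbit $\Gamma$ on $\overline\FF_p^\times$ of the maps $\xi\mapsto\xi^q$ and
$\xi\mapsto\xi^{-1}$. For $\Gamma\neq\{\pm1\}$ (meaning $\Gamma\neq\{1\},\{-1\}$) put
$|\Gamma|=2\partial_\Gamma$. Put $\epsilon_\Gamma=-1$ if $\Gamma$ is a single orbit of
$\xi\mapsto\xi^q$, and $\epsilon_\Gamma=1$ otherwise. The \emph{eigenvalues} of $\chi\in\cE(G,s)$ are
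those of $s\in\SO_{2n+1}(q)$, with one eigenvalue $1$ removed. We call $\chi$ \emph{quadratic unipotent}
if $s^2=1$.

We use Lusztig's parametrization \cite{Lu84,Lu88}; see also \cite[\S3]{Li19}. The characters of $G$ are
the $\chi(\chi',\mu)=\pm R_L^G(\chi'\otimes\varphi_\mu)$, all distinct. Here $\chi'$ is a quadratic
unipotent character of some $\Sp_{2n'}(q)$. The function $\mu$ goes from
$\overline\FF_p^\times\setminus\{\pm1\}$ to partitions, is constant on classes, and satisfies
$\sum_\xi|\mu(\xi)|=2(n-n')$. Finally
\[L=\Sp_{2n'}(q)\times\prod_\Gamma\GL^{\epsilon_\Gamma}_{|\mu(\Gamma)|}(q^{\partial_\Gamma}),\]
and the factor of $\varphi_\mu$ at $\Gamma$ is the unipotent character $\mu(\Gamma)$ times a linear
character given by $\Gamma$.

The group $\w G$ acts only on $\chi'$. Its orbits are labelled by pairs of symbols
$(\Lambda_1,\Lambda_{-1})$ of odd and even defect. An orbit has size $1$ if $\Lambda_{-1}$ is
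degenerate or empty, and size $2$ otherwise. We call $(\Lambda_1,\Lambda_{-1},\mu)$ the \emph{label}
of $\chi$.

Let $\alpha=(\phi,\sigma)\in\cG$ with $\phi=F_0^i\delta_a$, and let $\sigma$ act as the $m$-th power on
$|A|$-th roots of unity. Then $a\equiv m\bmod p$ and $\chi^\alpha(g)=\chi(\phi(g)^m)$. Since
$\varphi_\mu$ is an explicit rational combination of Deligne--Lusztig characters, we have
$\chi(\chi',\mu)^\alpha=\chi(\chi'^\alpha,\mu^\alpha)$, where $\mu^\alpha(\xi^{mp^i})=\mu(\xi)$.

The following combines \cite[3.1]{CS17} and results of \cite{Ta18,SFT,Vi05}. We include a short proof
by the method of \cite{CS17}.

\begin{thm}\label{labels}
The group $\cG$ fixes all quadratic unipotent characters, and their number depends only on $n$ and $p$.
Hence $\kappa$ fixes every $\chi\in\Irr(G)$, and $(A\times\Gal)_\chi=\w G_\chi\cG_\chi$.
\end{thm}

\begin{proof}
For $p=2$ the first sentence is a standard property of unipotent characters \cite{Lu84}. Let $p$ be
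odd. By \cite[3.2]{CS17}, a conjugacy class of $G$ is a pair consisting of a function $\mu$ as above,
giving the Jordan blocks, and of the class of an element $x\in\Sp_{2n'}(q)$ with eigenvalues $\pm1$. The
latter is given by Jordan types and by the discriminants of the forms
$\langle(x-x^{-1})^{2j-1}u,v\rangle$. So the number $c_{n'}$ of such classes does not depend on $q$.

Now $F_0$ preserves the discriminants, $\delta_a$ scales the forms by $a^{\pm1}$, and the $m$-th power
scales them by $m^{2j-1}$. Hence $g\mapsto\phi(g)^m$ fixes the class of $x$ and sends $\mu$ to
$\mu^\alpha$. By Brauer's permutation lemma and induction on $n$, the number of $\alpha$-fixed quadratic
unipotent characters is $c_n$. This holds also for $\alpha=1$, so all of them are fixed. The last
sentence follows because $\mu^\kappa=\mu$ and $A\times\Gal=\w G\cG$.
\end{proof}

\subsection{Counting invariant extensions}
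\begin{thm}\label{count}
Let $k\mid f$ and $\tau=F_0^{f/k}$. Let $\alpha=(\phi,\sigma)\in\cG$, where $\sigma$ fixes the $2k$-th
roots of unity. If $\chi\in\Irr(G)$ is fixed by $\tau$ and $\alpha$, then $\alpha$ fixes every
extension of $\chi$ to $G\spa\tau$.
\end{thm}

\begin{proof}
With $m$ as above we have $m=1+2kj$, so $\theta\colon x\mapsto\phi(x)^m$ permutes the $G$-classes of the
coset $G\tau$. Choose an extension $\wh\chi$ of each $\tau$-fixed $\chi$. The restrictions of the
$\wh\chi$ to $G\tau$ form a basis of the class functions on $G\tau$. If $\chi^\alpha=\chi$, write
$\wh\chi^\alpha=\wh\chi\lambda_\chi$ with $\lambda_\chi\in\Irr(\spa\tau)$. Computing the trace of
composition with $\theta$ in two bases gives
\begin{equation}\label{trace}
\sum_{\chi=\chi^\tau=\chi^\alpha}\lambda_\chi(\tau)=
|\{\text{$G$-classes of $G\tau$ fixed by $\theta$}\}|.
\end{equation}

Let $F_1=F_0^{f/k}$ and $G_1=\bG^{F_1}$. We work in $\bG\rtimes\spa{F_1}$, with $F_1$ of infinite order.
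For $x\in GF_1$ put $y=x^kF^{-1}\in G$, and write $x=hF_1h^{-1}$ with $h\in\bG$ by Lang's theorem. Then
$x\mapsto u:=h^{-1}yh$ induces Shintani's bijection from the $G$-classes of $G\tau$ to the conjugacy
classes of $G_1$. It commutes with $\phi$.

Modulo $F^2$ we have $x^m=xy^{2j}=h(F_1u^{2j})h^{-1}$, and $(xy^{2j})^kF^{-1}=y^m$. The component group
of $C_\bG(u)$ has exponent at most $2$ \cite{LS12}, so $u^{2j}\in C_\bG^\circ(u)$. By Lang's theorem in
that group, $F_1u^{2j}=h'F_1h'^{-1}$ with $h'\in C_\bG^\circ(u)$. Thus $x^m$ corresponds to
$(hh')^{-1}y^m(hh')=u^m$.

So the right side of \eqref{trace} counts the classes of $G_1$ fixed by $u\mapsto\phi(u)^m$. By
Brauer's lemma it equals $|\Irr(G_1)^\alpha|$. By Theorem~\ref{labels}, both $\Irr(G_1)^\alpha$ and the
set of characters of $G$ fixed by $\tau$ and $\alpha$ are counted by the pairs $(\chi',\mu)$ with $\mu$
invariant under $\alpha$ and under $\xi\mapsto F_1(\xi)$. The sum of roots of unity in \eqref{trace}
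therefore equals its number of terms. Hence every $\lambda_\chi$ is trivial.
\end{proof}

\subsection{Extensions to the conformal group}
Let $s$ be the multiset of eigenvalues of a character, and $s^\circ$ the result of deleting every $-1$.
Let $2n^\circ$ be the size of $s^\circ$, and let $Y(s)$ be the set of Lusztig series of
$\CSp_{2n^\circ}(q)$ lying over $s^\circ$. Here $\CSp_0(q)=\FF_q^\times$, the group of multipliers. The
centralizer of $s^\circ$ is connected, so $\Irr(\FF_q^\times)$ acts simply transitively on $Y(s)$
through the multiplier. Each element of $Y(s)$ determines a character of the scalars.

Restricting $\w\theta_1\otimes\w\theta_2$ to the subtorus where the two multipliers agree defines
\emph{concatenation} maps $Y(s_1)\times Y(s_2)\to Y(s_1\cup s_2)$. They are commutative and associative,
they commute with $\cG$ and with twisting either argument by $\Irr(\FF_q^\times)$, and they multiply
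the characters of the scalars.

\begin{prop}\label{Y}
Let $\chi$ be $\w G$-invariant, with eigenvalues $s$. There is a bijection $\Ext(\chi,\w G)\to Y(s)$
which commutes with $\Irr(\FF_q^\times)$, is natural for $\cG$, and preserves the character of the
scalars.
\end{prop}

\begin{proof}
If $s=s^\circ$, send an extension to its Lusztig series. Otherwise $\Lambda_{-1}$ is degenerate, and in
Harish-Chandra theory it corresponds to a character $(\beta,\beta)$ of the Weyl group of type
$\mathsf B_{2j}$, with $j=|\beta|$. Let $\chi''$ be the character whose label is that of $\chi$ with
$\Lambda_{-1}$ deleted. Let $\varphi$ be the unipotent character $\beta+\beta$ of $\GL_{2j}(q)$ times
the linear character of order $2$.

By the Howlett--Lehrer comparison theorem, $\chi$ occurs in $R^G(\varphi\otimes\chi'')$ with
multiplicity the Littlewood--Richardson number $c^{\beta+\beta}_{\beta,\beta}=1$. So for each extension
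$\w\chi''$ of $\chi''$, exactly one extension of $\chi$ occurs in the character Harish-Chandra induced
from $\varphi\otimes\w\chi''$ on $\GL_{2j}(q)\times\CSp_{2n^\circ}(q)$. The standard parabolic subgroup
and $\varphi$ are $\cG$-stable, and $\varphi$ is trivial on scalars. This reduces us to the first case.
\end{proof}

\section{The local condition: general tools}\label{tools}

\subsection{Wreath products}\label{wr}
Let $V=V_0\perp V_1\perp\dots\perp V_r$ with standard summands, where $V_0$ may be zero. Let
$M^\circ=\prod_j\Sp(V_j)$. Let $M$ and $\w M$ be the stabilizers in $G$ and $\w G$ of $V_0$ and of the
set $\{V_1,\dots,V_r\}$, and put $H=\w ME$. Then $M=\Sp(V_0)\times\prod_m\Sp_{2m}(q)\wr\mathfrak S_{v_m}$.

The characters of $M$ are the $\psi(\chi_0,\eta)$, where $\chi_0\in\Irr(\Sp(V_0))$ and $\eta$ is a
function from $\bigsqcup_m\Irr(\Sp_{2m}(q))$ to partitions, of total size $v_m$ on the $m$-th part. Such
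a character lies over $\psi^\circ=\chi_0\otimes\bigotimes_\varphi\varphi^{\otimes|\eta(\varphi)|}$. Its
\emph{eigenvalues} are the union of those of the factors of $\psi^\circ$. The group $H\times\Gal$ acts
through $\chi_0$ and the $\varphi$. In particular $\kappa$ fixes every character of $M$.

\begin{lem}\label{wreath}
Let $X\lhd\wh X$ with cyclic quotient. Let $\psi\in\Irr(X\wr\mathfrak S_v)$ have label $\eta$ and be
invariant under the diagonal action of $\wh X$. For each $\wh X$-orbit $O$ in the support of $\eta$,
choose $\Psi_O\in\Irr(\wh X)$ over $O$. These choices determine, in a way natural for automorphisms and
for $\Gal$, an extension of $\psi$ to the product of $X\wr\mathfrak S_v$ with the diagonal $\wh X$.
Multiplying $\Psi_O$ by $\lambda\in\Irr(\wh X/X)$ multiplies it by $\lambda^{|O||\eta(O)|}$.
\end{lem}

\begin{proof}
Consider the character of $\wh X\wr\mathfrak S_v$ with label $\Psi_O\mapsto\eta(O)+\dots+\eta(O)$ ($|O|$
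terms). Each $\Psi_O$ restricts to $X$ without multiplicity. So $\psi$ occurs in this character with
multiplicity $\prod_Oc^{\eta(O)+\dots+\eta(O)}_{\eta(O),\dots,\eta(O)}=1$. The $\psi$-isotypic component
affords the extension.
\end{proof}

\begin{prop}\label{match}
Let $\chi$ and $\psi=\psi(\chi_0,\eta)$ be as in Proposition~\ref{crit}, with the same eigenvalues and
the same character of $Z(G)$. Assume that the characters in the support of $\eta$ that are not invariant
under the conformal group have $-1$ as their only eigenvalue.
\begin{enumerate}[(a)]
\item There is a matching on $\w G_\chi$.
\item If a matching on $J\leq GE_\chi$ commutes with $\kappa$, then $\nu^2=1$ on $B\cap J$. There is a
matching on $GE_{\rm odd}$ with $\nu=1$ on $B\cap E_{\rm odd}$.
\item Suppose that $\chi$, $\chi_0$ and each $\varphi$ in the support of $\eta$ extend to their
stabilizers in $\spa\tau$, trivially on $F$ and invariantly under their stabilizers in $\cG_\ell$. Then
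there is a matching on $G\spa\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\w G_\chi=GZ(\w G)$, match the extensions by their characters of $Z(\w G)$. Otherwise choose
extensions of $\chi_0$ and of the invariant $\varphi$, and a character $\Psi_O$ for each orbit $O$ of
size $2$. Lemma~\ref{wreath} gives an extension of $\psi$ to $\w M$. Multiply it by
$\prod_O\zeta_O^{-|\eta(O)|}$ composed with the multiplier, where $\zeta_O$ is the central character of
$\Psi_O$. Replacing $\Psi_O$ by $\Psi_O\lambda$ replaces $\zeta_O$ by $\zeta_O\lambda^2$. So the result
does not depend on the $\Psi_O$, and the orbits $O$ contribute trivially on scalars.

Send this extension to the concatenation of the elements attached by Proposition~\ref{Y} to the chosen
extensions, that of $\varphi$ being taken $|\eta(\varphi)|$ times. Changing a choice multiplies both
sides by the same linear character. We get an equivariant bijection $\Ext(\psi,\w M)\to Y(s)$, and we
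conclude by Proposition~\ref{Y} for $\chi$.

(b) As $\kappa$ fixes $\chi$ and $F$, it multiplies an extension of $\chi$ to $J$ by a linear character
trivial on $J\cap\spa F$. Such a character is a square in $\Irr(J/G)$. Since $\kappa$ inverts
$\Irr(J/G)$, some extension $\wh\chi$ is $\kappa$-fixed, and so is its partner $\wh\psi$. Both are then
invariant under the anti-automorphism $x\mapsto\delta_{-1}x^{-1}\delta_{-1}^{-1}$. This map stabilizes
$J\cap H$ and inverts $J/G$, so $\nu=\nu^{-1}$ on $B\cap J$. For $J=GE_{\rm odd}$ the $\kappa$-fixed
extensions of $\chi$ and $\psi$ are unique. They are $\Sigma$-invariant since $\cG$ is abelian, and we
match them.

(c) Choose such extensions $\wh\varphi$ on representatives of the $\cG_\ell$-orbits and transport them
by $\cG_\ell$. Apply Lemma~\ref{wreath} with $\Psi_O$ induced from $\wh\varphi$, $\varphi\in O$. This
gives a $\Sigma$-invariant extension of $\psi$, trivial on $F$. Match it with the given one of $\chi$.
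\end{proof}

\subsection{Normalizers of cyclic subgroups}\label{cyc}
Let $x\in G$ have order $\ell$ if $\ell$ is odd, and order $4$ if $\ell=2$. Assume that its eigenvalues
form a single class. Put $H=N_A(\spa x)$, $M=G\cap H$ and $C=C_G(x)$. Then $A=GH$, the group $C$ is a
general linear or unitary group, and $M/C$ is cyclic. An element of $\w G$ inverting $x$ acts on $C$ as
transpose-inverse, up to an inner automorphism. Each $\psi\in\Irr(M)$ restricts to $C$ without
multiplicity.

\begin{lem}\label{oddpart}
Let $\chi,\psi$ be as in Proposition~\ref{crit}. Let $G\leq J\leq GE_\chi$, with $|J/G|$ odd and prime
to $|\Aut(\spa x)|$. There is a matching on $J$ with $\nu=1$ on $B\cap J$.
\end{lem}

\begin{proof}
We have $J\cap H=MC_J(x)$. Let $\lambda\in\Irr(C)$ lie under $\psi$. By coprimality $C_J(x)$ fixes
$\lambda$. Each extension of $\psi$ to $J\cap H$ lies over exactly one extension of $\lambda$ to
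$C_J(x)$, and this is a bijection.

Choose $\iota\in G\delta_{-1}$ inverting $x$, and let $\kappa'$ be the pair formed by $\iota$ and complex
conjugation. Then $\kappa'$ fixes $\lambda$, so it fixes a unique extension $\wh\lambda$. The commutators
of $\kappa'$ with $\Sigma$ lie in $G$ and centralize $x$, so they lie in $C$. Hence $\wh\lambda$ is
$\Sigma_\lambda$-invariant, and the extension $\wh\psi$ above it is $\Sigma$-invariant. Match $\wh\psi$
with the $\kappa$-fixed extension of $\chi$. As $\spa x$ is a normal $\ell$-subgroup of $J\cap H$, the
value $\omega'(z)$ is the residue of $\wh\lambda(z\cap C_J(x))/\lambda(1)$. The anti-automorphism
$y\mapsto\iota y^{-1}\iota^{-1}$ now gives $\nu=\nu^{-1}$, as in Proposition~\ref{match}(b).
\end{proof}

\subsection{Harish-Chandra series}\label{HC}
Assume here that $k\geq2$, so that $q$ is a square. Let $L=\Sp(V_c)\times\prod_t\GL(U_t)$ be a standard
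split Levi subgroup, and $\lambda=\chi_c\otimes\bigotimes_t\pi_t\in\Irr(L)$ with the $\pi_t$ cuspidal.
We assume that two $\pi_t$ that are dual are equal. We also assume that no $\pi_t$ or $\pi_t^*$ occurs in
the cuspidal support of $\chi_c$. Let $\cS\leq\cG$ contain $\tau$ and fix both $\chi_c$ and the multiset
of the pairs $\{\pi_t,\pi_t^*\}$.

For $\alpha\in\cS$ put $\epsilon(\alpha,\pi_t)=1$ if $\pi_t^\alpha$ is among the $\pi_{t'}$, and
$\epsilon(\alpha,\pi_t)=-1$ otherwise. A \emph{lift} of $\alpha$ is an element $\alpha'=g\alpha$ fixing
$\lambda$, where $g\in\bG^{F_0}$ is trivial on $V_c$, permutes the $U_t$ by a permutation matrix, and
then exchanges $U_t$ with its dual exactly when $\epsilon=-1$. The lifts generate with $L$ a group, in
which those of $1$ generate $L\mathfrak S$ for a product $\mathfrak S$ of symmetric groups. Permuting the
tensor factors extends $\lambda$ to a character of $L\mathfrak S$ fixed by all lifts. Let $\cE(\lambda)$
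be the set of extensions of that character to $L\mathfrak S\spa{\tau'}$. It carries actions of $\cS$ and
of $\Irr(\spa\tau)$.

\begin{prop}\label{hc}
Let $K=G$ and let $\varphi$ be a constituent of $R_L^G\lambda$. Or let $K=M$ be as in \ref{wr}, with
$L\leq M^\circ$ and $V_c\subseteq V_0$, and let $\varphi$ lie over a constituent $\psi^\circ$ of
$R_L^{M^\circ}\lambda$. Assume that $\cS$ fixes $\varphi$. Then there is a bijection
$\cE(\lambda)\to\Ext(\varphi,K\spa\tau)$, $\wh\lambda\mapsto\wh\varphi$, commuting with $\cS$ and
$\Irr(\spa\tau)$, with the following property. If $\rho\in\spa\tau$ fixes all $\pi_t$, for instance if
$\rho=F$, then $\wh\varphi$ lies over a constituent of the character of $G\spa\rho$, respectively
$M^\circ\spa\rho$, Harish-Chandra induced from $\wh\lambda|_{L\spa\rho}$.
\end{prop}

\begin{proof}
Let $K=G$. Number the $U_t$ carrying each given $\pi$. Let $\cS'$ be generated by $L$ and by the lifts
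that preserve these numberings when $\epsilon=1$ and reverse them when $\epsilon=-1$. Then
$\cS'/L\cong\cS$, and restriction identifies $\cE(\lambda)$ with $\Ext(\lambda,L\spa{\tau'})$,
$\tau'\in\cS'$.

Call a root relative to $L$ \emph{singular} if its reflection fixes $\lambda$. The singular roots are the
$e_t-e_{t'}$ with $\pi_t=\pi_{t'}$ and, when this character is self-dual, the $\pm(e_t+e_{t'})$ and
$\pm2e_t$. The numberings define a positive system of singular roots, and $\cS'$ preserves it. We only
consider parabolic subgroups $P=LN$ whose radical $N$ contains these positive roots. Let $X$ afford
$\lambda$ over $\QQ^{\rm ab}$, and let $e_N$ be the idempotent of $N$. We use two facts from
Howlett--Lehrer theory (\cite{HL80}, \cite[Ch.~10]{Ca85}, \cite[\S8]{Lu84}).
\begin{itemize}
\item Right multiplication by $|N:N\cap N'|^{1/2}e_{N'}$ gives isomorphisms
$\theta_{P',P}\colon R_PX\to R_{P'}X$, and $\theta_{P'',P'}\theta_{P',P}=\theta_{P'',P}$.
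\item $\End(R_PX)$ is a tensor product of Iwahori--Hecke algebras, one for each $\pi$. It has type
$\mathsf B$ if $\pi$ is self-dual and type $\mathsf A$ otherwise. Its generators $T_s$ are indexed by the
simple singular roots and satisfy $(T_s-q_s)(T_s+1)=0$, with $q_s$ a power of $q$.
\end{itemize}
These are usually stated for cuspidal $\chi_c$. They remain true here, because the cuspidal support of
$\chi_c$ contributes only separate tensor factors.

Let $\wh\cS$ be the group of pairs formed by an element of $\cS'$ and a compatible semilinear bijection of
$X$. The coefficients of the $\theta$ are rational because $q$ is a square. So transport of structure
followed by $\theta$ is a semilinear action of $\wh\cS$ on $R_PX$, compatible with $G$. The elements of
$L$ act as they do through $G$.

This action permutes the lines spanned by the $T_s$. By the quadratic relations it permutes the $T_s$
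themselves, except possibly for a sign when $q_s=1$. The latter happens only for the end node attached
to the character of order $2$ of $\GL_1(q)$. There the two constituents in rank one are conjugate under
the conformal group, so by Theorem~\ref{labels} no element of $\cG$ exchanges them. Hence no sign
occurs. Thus $\cS'$ acts on the Hecke algebra by permuting its factors, followed by the diagram
automorphism of type $\mathsf A$ where $\epsilon=-1$.

The simple module $I=\bigotimes I_\pi$ corresponding to $\varphi$ is defined over $\QQ$. The diagram
automorphism is conjugation by $T_{w_0}$, and $T_{w_0}^2$ acts on $I_\pi$ by a power of $q$
\cite[9.2.2]{GP}. So a rational multiple of $T_{w_0}$ is an involution of $I_\pi$. With these
involutions and the permutations of the factors, $\cS'/L$ acts on $I$ by a rational representation,
compatibly with the Hecke algebra. Therefore $\wh\cS$ acts on $\Hom(I,R_PX)$, which affords $\varphi$.
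An extension of $\lambda$ is a homomorphism $L\spa{\tau'}\to\wh\cS$ extending the action of $L$, so it
gives an extension of $\varphi$. This map has the required equivariance. If $\rho$ fixes all $\pi_t$,
it is its own lift, it stabilizes $P$, and it acts trivially on $I$. The last assertion follows.

For $K=M$, define $\cS'$ by the lifts that permute the $V_j$ so as to fix $\psi^\circ$, preserving the
order of the $V_j$ that carry the same character, and that treat the numberings inside each $V_j$ as
before. The same argument in $M^\circ$ makes $\wh\cS$ act on a module affording $\psi^\circ$. The
endomorphism algebra of $\Ind_{M^\circ}^M\psi^\circ$ is the group algebra of a product of symmetric
groups, and $\cS'$ permutes its Coxeter generators, preserving their order in each factor. So $\cS'$
acts on the rational module $\bigotimes\eta(\cdot)$ by permuting the factors, and we pass from
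$\psi^\circ$ to $\varphi$ as above.
\end{proof}

\section{The local condition for odd primes}\label{odd}

In this section $\ell\neq p$ is odd. Let $d$ and $e$ be the orders of $q$ and $q^2$ modulo $\ell$.

\subsection{Blocks and a bijection}
Let $\Gamma$ be a class of $\ell'$-elements. If $\Gamma\neq\{\pm1\}$, let $e_\Gamma$ be the order of
$\epsilon_\Gamma q^{\partial_\Gamma}$ modulo $\ell$ and $n_\Gamma=e_\Gamma\partial_\Gamma$. Put
$n_{\pm1}=e$. Let $Z_\Gamma$ be the Sylow $\ell$-subgroup of the cyclic maximal torus of
$\Sp_{2n_\Gamma}(q)$ whose order $q^{n_\Gamma}\mp1$ is divisible by $\ell$. A class $\Gamma'\neq\Gamma$
with $\ell'$-part $\Gamma$ satisfies $\partial_{\Gamma'}=n_\Gamma\ell^j$ for some $j\geq0$.

The \emph{core} of a label is obtained as follows. Delete the classes that are not $\ell'$. Replace each
remaining $\mu(\Gamma)$ by its $e_\Gamma$-core. Replace $\Lambda_{\pm1}$ by its $e$-core if $d$ is odd,
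and by its $e$-cocore if $d$ is even. The rank lost at the classes with $\ell'$-part $\Gamma$ is
$w_\Gamma n_\Gamma$, and $w=(w_\Gamma)$ is the \emph{weight}. Let $b_\Gamma$ be the block of
$\Sp_{2n_\Gamma}(q)$ with empty core and weight one at $\Gamma$. We use the following description from
\cite{FS89} and \cite[\S3]{Li19}; see \cite{CE99,KM15}, which also cover even $q$.

\begin{thm}\label{FS}
\begin{enumerate}[(a)]
\item The blocks of $G$ correspond bijectively to the pairs $(\chi_0,w)$, where $\chi_0$ is a defect zero
character of some $\Sp_{2n_0}(q)$ and $n_0+\sum w_\Gamma n_\Gamma=n$. The block $b(\chi_0,w)$ is Brauer
induced from the block $b^\circ=\chi_0\otimes\bigotimes b_\Gamma^{\otimes w_\Gamma}$ of
$\Sp_{2n_0}(q)\times\prod\Sp_{2n_\Gamma}(q)^{w_\Gamma}$. It has defect group
$D=\prod Z_\Gamma\wr P_\Gamma$, with $P_\Gamma$ a Sylow $\ell$-subgroup of $\mathfrak S_{w_\Gamma}$.
\item A character lies in a $\w G$-conjugate of $b(\chi_0,w)$ if and only if its weight is $w$ and its
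core is the label of $\chi_0$.
\end{enumerate}
\end{thm}

Let $V=V_0\perp\dots\perp V_r$ be the decomposition in (a), and $Z=\prod_jZ_j$ the base group of $D$. If
$g\in D\setminus Z$, then $g$ has a cycle of length at least $3$, so $[Z,g,g]\neq1$. Hence $Z$ contains
every abelian normal subgroup of $D$. The $V_j$ are the sums of the simple $Z$-submodules of $V$ with a
given kernel. So the groups $M$ and $H$ of \ref{wr} depend only on $D$, and $N_A(D)\leq H$. Until
\ref{cycdef} we assume that $M\neq G$.

As $C_M(Z)\leq M^\circ$, a unique block $c$ of $M$ covers $b^\circ$. It has defect group $D$, and
$c^G=b:=b(\chi_0,w)$. Its characters are the $\psi(\chi_0,\eta)$ with $\eta$ supported on the sets
$\Irr(b_\Gamma)$, of total size $w_\Gamma$ on each.

\begin{prop}\label{bij}
There is an $H\times\cH$-equivariant bijection $\Omega$ between the height zero characters of the blocks
$b$ that give rise to $M$ and those of the blocks $c$. It sends $b$ to $c$ and preserves eigenvalues.
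\end{prop}

\begin{proof}
The block $b_\Gamma$ has $e_\Gamma$ non-exceptional characters, labelled by hooks, or $2e$ of them if
$\Gamma=\{\pm1\}$. Its exceptional characters correspond to the classes $\Gamma'\neq\Gamma$ with
$\ell'$-part $\Gamma$ and $\partial_{\Gamma'}=n_\Gamma$. The conformal group fixes all these characters
except the $2e$ non-exceptional ones of $b_{-1}$, which it exchanges in pairs.

Call a label \emph{small} if all its classes that are not $\ell'$ are of this exceptional kind. To a
small label attach $\eta$ as follows. On the exceptional character $\Gamma'$ it is $\mu(\Gamma')$. On the
non-exceptional characters of $b_\Gamma$ it is the quotient of $\mu(\Gamma)$ or $\Lambda_{\pm1}$, a
tuple of $e_\Gamma$ or $2e$ partitions. We number the components by a rule depending only on $e_\Gamma$,
or on the core symbol. For a degenerate core at $-1$, the quotient is defined up to the involution of
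the components that exchanges the rows, and we make this involution correspond to the action of the
conformal group. For a non-degenerate core at $-1$, we fix an order of its rows and one of the two
quadratic unipotent characters with the given core symbols.

This gives a bijection from the $\w G$-orbits of characters with small label to the $\w M$-orbits on the
characters of the blocks $c$. It preserves eigenvalues, sizes of orbits and orbits of blocks. It commutes
with $\cG$ by Theorem~\ref{labels}.

Let $v$ be the $\ell$-adic valuation, and $h(\cdot)$ the product of the hook lengths. By the hook
formulas for unipotent degrees \cite{Ol86}, a character with small label has defect
\[\sum_\Gamma w_\Gamma v(|Z_\Gamma|)+\sum_\varphi v(h(\eta(\varphi))).\]
This is also the defect of $\psi(\chi_0,\eta)$. A class with $\partial_{\Gamma'}=n_\Gamma\ell^j$, $j>0$,
and multiplicity $m$ contributes at most $m(v(|Z_\Gamma|)+j)+v(m!)$ to the defect. This is less than
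$m\ell^jv(|Z_\Gamma|)+v((m\ell^j)!)$. So height zero characters have small labels, and the bijection
restricts to height zero.

An element of $\cG$ that stabilizes a $\w G$-orbit fixes its members, by Theorem~\ref{labels}. The same
holds for the $\w M$-orbits above, since $\cG$ fixes the non-exceptional characters of $b_{-1}$ and the
conformal group fixes the other characters of the $b_\Gamma$. So we can lift the bijection on
representatives of the $\cG_\ell$-orbits, respecting blocks, and transport it by $\cG_\ell$.
\end{proof}

Fix $\chi$ in $b$ and $\psi=\Omega(\chi)$. They lie over the same character of $Z(G)$ since $c^G=b$. By
Proposition~\ref{match}(a,b), the hypotheses of Proposition~\ref{crit} will hold once we prove the
following.

\begin{prop}\label{tau}
There is a matching on $G\spa\tau$ such that $\nu|_{B\cap\spa\tau}$ comes from an $\cH$-invariant
character of $\spa\tau/\spa F$.
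\end{prop}

This is clear if $k=1$. If $d$ is even, the order of $q_1$ modulo $\ell$ is divisible by $2k$, so $\cH$
fixes the $2k$-th roots of unity. Theorem~\ref{count} and Proposition~\ref{match}(c) then give a
matching, and every character of $\spa\tau$ is $\cH$-invariant. It remains to treat $d$ odd and $k\geq2$.

\subsection{Linear primes}
We use the following remark. Let $K\leq K'$ normalize an $\ell'$-subgroup $N$ of $K'$, and let $R\leq K$
be an $\ell$-subgroup with $C_N(R)=1$. Let $\beta,\beta'$ be blocks of $K,K'$ with
$\Br_R(\beta)\Br_R(\beta')\neq0$. Then the idempotent $\beta'e_N\beta$ has non-zero Brauer image. Hence:
\begin{equation}\label{full}
\parbox{0.85\textwidth}{some character of $\beta'$ occurs in $R_K^{K'}\varphi$ for some
$\varphi\in\Irr(\beta)$, and every character of $\beta'$ does so if $R$ is a defect group of $\beta'$.}
\end{equation}
Here $R_K^{K'}$ is induction through $KN$. The second part holds because the idempotent then contains a
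source idempotent, and so generates the block algebra as an ideal.

As $d$ is odd, we may take $Z_j\leq\GL(U_j)$ for standard Lagrangians $U_j\subseteq V_j$. We also arrange
that the $Z_j$ contain elements of order $\ell$ with the same eigenvalues on the $U_j$. Put
$U=\bigoplus U_j$ and
\[L_1=\Sp(V_0)\times\prod_j\GL(U_j)\ \leq\ L_2=\Sp(V_0)\times\GL(U).\]
Since $-1\notin\spa q$ modulo $\ell$, we have $C_G(Z)\leq L_1$, and $Z$ has no non-trivial fixed points
on the unipotent radicals attached to $L_1$ and $L_2$. Let $\beta$ be a block of $L_1$ with defect group
$Z$ and $\beta^{M^\circ}=b^\circ$, with equal factors for equal $b_\Gamma$. Then $\beta^{L_2}$ has defect
group $D$.

By \eqref{full}, $\chi$ occurs in some $R_{L_2}^G(\chi_0\otimes\varphi)$, and $\psi^\circ$ in some
$R_{L_1}^{M^\circ}(\chi_0\otimes\bigotimes\varphi_j)$. As $\chi$ and $\psi$ have the same eigenvalues,
the cuspidal supports of $\varphi$ and $\bigotimes\varphi_j$ agree up to order and duality.

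Let $\mathfrak A$ be the set of cuspidal characters of general linear groups whose eigenvalues lie in a
class $\Gamma'$ with $\ell'$-part $\Gamma$, where $w_\Gamma>0$ and either $\Gamma'=\Gamma$ or
$\partial_{\Gamma'}\leq w_\Gamma n_\Gamma$. It contains the cuspidal supports of the general linear
factors of all characters of $\beta$ and $\beta^{L_2}$. Split off from $\chi_0$ the members of
$\mathfrak A$ in its cuspidal support. This leaves a character $\chi_c$, determined by $\chi_0$. We
obtain $(L,\lambda)$ as in \ref{HC}, with all $\pi_t\in\mathfrak A$, such that $\chi$ occurs in
$R_L^G\lambda$ and $\psi^\circ$ in $R_L^{M^\circ}\lambda$.

Apply Proposition~\ref{hc} to $\chi$ and to $\psi$, with $\cS=\spa{\cG_{\ell,\chi},\kappa}$. We get a
matching on $G\spa\tau$ that commutes with $\kappa$. Let $\rho=\tau^i$ generate $B\cap\spa\tau$, with
$i\mid k$. By Proposition~\ref{match}(b), $\nu(\rho)=\pm1$. If $q_2:=q_1^i$ has even order modulo $\ell$,
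then $i<k$ and $2i\mid\ell-1$. A character of order $2i$ of $\spa\tau$ is then $\cH$-invariant, trivial
on $F$ and equal to $-1$ at $\rho$. So Proposition~\ref{tau} follows from the next lemma.

\begin{lem}
If $q_2$ has odd order modulo $\ell$, then $\nu(\rho)=1$.
\end{lem}

\begin{proof}
We write $\wh K=K\spa\rho$.

\emph{Step 1: $\rho$ fixes every member of $\mathfrak A$.} Let $\Gamma'\neq\Gamma$ be as in the
definition of $\mathfrak A$. Let $\xi\zeta\in\Gamma'$, with $\xi\in\Gamma$ and $\zeta\neq1$ an
$\ell$-element. By Theorem~\ref{FS}(b), $b$ has a character whose only class that is not $\ell'$ is
$\Gamma'$. By Lemma~\ref{nu} it is fixed by $\rho$, so $(\xi\zeta)^{q_2}=(\xi\zeta)^{\pm q^j}$ for some
$j$. The orders of $q$ and $q_2$ modulo the order of $\zeta$ are odd, so the sign is $+$. Thus $\rho$
fixes the cuspidal character with eigenvalue $\xi\zeta$. Taking $\zeta$ of order $\ell$, we see that it
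also fixes the one with eigenvalue $\xi$.

\emph{Step 2: canonical extensions.} For $\pi\in\mathfrak A$ let $\wh\pi$ be the extension in which
$\rho$ fixes the Whittaker vector. We take the Whittaker character that factors through the trace to
$\FF_p$ of the sum of the superdiagonal entries. Transpose-inverse preserves this character up to
conjugation over $\FF_p$, so it sends $\wh\pi$ to $\wh{\pi^*}$.

Fix $\wh\lambda\in\cE(\lambda)$, with images $\wh\chi$ and $\wh\psi$. Its restriction to $\wh L$ is
$\wh\chi_c\otimes\bigotimes\wh\pi_t$ for a unique extension $\wh\chi_c$. Let $K$ be $G$, $M^\circ$, $L_1$
or $L_2$. Call a character of $\wh K$ \emph{canonical} if it is a constituent of the Harish-Chandra
induction of some $\wh\chi_c\otimes\bigotimes\wh\pi'_t$ with $\pi'_t\in\mathfrak A$. We use the same word
for general linear groups, without $\wh\chi_c$.

In the Mackey formula for the scalar product of two such induced characters, only Weyl group elements
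conjugating one inducing pair to the other contribute, since the cuspidal support of $\chi_c$ avoids
$\mathfrak A$. They have representatives over $\FF_p$ that are trivial on $V_c$, and these respect the
chosen extensions. So the scalar product is the same on $\wh K$ and on $K$. Hence a character of $K$ has
at most one canonical extension, and canonical characters restrict irreducibly. By Proposition~\ref{hc},
$\wh\chi|_{\wh G}$ is canonical, and $\wh\psi$ lies over a canonical extension $\wh\psi^\circ$.

\emph{Step 3: let $\gamma$ be a block of $K=\GL_m(q)$ all of whose cuspidal supports lie in
$\mathfrak A$. Then the canonical characters over $\gamma$ form a block.} Let $Q$ be the $\gamma$-part of
the sum of the modules Harish-Chandra induced from the Gelfand--Graev $\cO$-modules of the standard Levi
subgroups. It is a progenerator of $\gamma$, because every simple $\Bbbk K$-module has a common
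eigenvector for the unitriangular group \cite[III.1]{Vig}. It extends naturally to a $\wh K$-module
$\wh Q$.

The Whittaker functional of an induced module is a sum over the big Bruhat cell, so it commutes with
$\rho$. Hence the constituents of the extended Gelfand--Graev modules involved are canonical, and so are
all those of $\wh Q$. By Step 2, $\End_{\wh K}(\wh Q)=\End_K(Q)$. So every projective indecomposable
module of $\gamma$ has an extension with only canonical constituents. The other projective
indecomposables of $\wh K$ over $\gamma$ are twists of these by non-trivial characters of $\spa\rho$, and
they have no canonical constituent. The claim follows.

\emph{Step 4.} As $\chi_0$ has defect zero, Step 3 shows that the canonical characters over $\beta$ form
a block $\wh\beta$ of $\wh L_1$, and likewise over $\beta^{L_2}$. An element of $\wh G$ centralizing $Z$
stabilizes each $V_j$. It also stabilizes $U_j$, because $-1\notin\spa{q_2}$ modulo $\ell$. So
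$C_{\wh G}(Z)\leq\wh L_1$, and $\wh\beta$ can be Brauer induced.

By the first part of \eqref{full}, $\wh\beta^{\wh L_2}$ contains a canonical character, so it consists of
canonical characters. By the second part, applied with $D$ and with $Z$, so do $\wh\beta^{\wh G}$ and
$\wh\beta^{\wh M^\circ}$. These blocks cover $b$ and $b^\circ$, so they contain $\wh\chi|_{\wh G}$ and
$\wh\psi^\circ$. Finally $\wh\psi|_{\wh M}$ lies in $\bl(\wh\psi^\circ)^{\wh M}$, since
$C_{\wh M}(Z)\leq\wh M^\circ$. Thus $\bl(\wh\psi|_{\wh M})^{\wh G}=\bl(\wh\chi|_{\wh G})$, that is,
$\nu(\rho)=1$.
\end{proof}

\subsection{The remaining cyclic blocks}\label{cycdef}
It remains to treat $V_0=0$ and $r=1$, that is, $b=b_\Gamma$ with $D=Z_\Gamma$ cyclic. Let $x\in D$ have
order $\ell$, and let now $M$ and $H$ be as in \ref{cyc}. Let $c$ be the Brauer correspondent of $b$ in
$M$. Without the Galois action such blocks were treated in \cite{KS16}.

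We recall the results of Green \cite{Gr74} and Rouquier \cite{Ro98}. The bimodule $b\cO Gc$ has a unique
non-projective indecomposable summand $Y$. Its projective cover is $\bigoplus_SP(S')\otimes P(S)^*$,
where $S\mapsto S'$ is a bijection from the simple $c$-modules to the simple $b$-modules. Tensoring $Y$
with the non-exceptional lattice lifting $S$ gives a lattice whose character is one end of the edge $S'$
of the Brauer tree. Let $Q$ be the sum of the terms for which this end is the one nearer to the
exceptional vertex. Then $Q\to Y$ induces a derived equivalence, so $[Y]-[Q]$ gives a bijection with
signs between $\Irr(b)$ and $\Irr(c)$.

When the exceptional multiplicity is $1$, any vertex may serve as the exceptional one. We take the
character whose eigenvalues are not $\ell'$-elements. The construction is then canonical, so it gives an
$H\times\cH$-equivariant bijection $\Omega$. Let $\psi=\Omega(\chi)$.

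\begin{lem}\label{rou}
Let $G\leq J$, with $J\leq\w G_\chi$ or $J\leq GE_\chi$, and assume that $|J/G|$ is prime to $\ell$.
There is a matching on $J$ under which the blocks correspond by Brauer induction.
\end{lem}

\begin{proof}
Let $\Delta\leq J\times(J\cap H)$ be generated by $G\times M$ and the diagonal of $J\cap H$. It acts on
$b\cO Gc$. Since $|\Delta:G\times M|$ is prime to $\ell$, the non-projective part of this $\Delta$-module
restricts to $Y$, and its projective cover restricts to that of $Y$. The latter is multiplicity-free, so
$Q$ extends to a unique summand of it. We obtain a $\Sigma$-invariant virtual character $\Xi$ of $\Delta$
extending $[Y]-[Q]$.

The summand $B_1\cO JB_2$, for blocks $B_1$ of $J$ and $B_2$ of $J\cap H$, is projective unless
$B_2^J=B_1$. Indeed $J\cap H=N_J(\spa x)$, and every non-trivial subgroup of $D$ contains $x$. So if
$\wh\chi\otimes\wh\psi^*$ occurs in the extension of $Y$ or of its projective cover, then
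$\bl(\wh\psi)^J=\bl(\wh\chi)$. Also $\wh\chi$ and $\wh\psi$ lie over the same character of $C_J(G)$.

Given extensions $\wh\chi$ and $\wh\psi$, put
\[\theta=\sum_{\lambda\in\Irr(J/G)}\langle\Xi,\wh\chi\lambda\otimes\wh\psi^*\rangle_\Delta\,\lambda .\]
This is a virtual character of $J/G$ of degree $\epsilon=\pm1$. Match $\wh\psi$ with
$\wh\chi\cdot(\det\theta)^\epsilon$. This does not depend on $\wh\chi$, and it commutes with $\Sigma$ and
$\Irr(J/G)$. The $\lambda$ for which $\wh\chi\lambda$ has the right block and the right character of
$C_J(G)$ form a coset of a subgroup. This coset contains all constituents of $\theta$, so it contains
$(\det\theta)^\epsilon$.
\end{proof}

We have $\w G_\chi=J\times Z(\w G)_\ell$ with $J$ as in the lemma, so there is a matching on $\w G_\chi$.
Use Lemma~\ref{rou} for the $\ell'$-part of $E_\chi$ and Lemma~\ref{oddpart} for its $\ell$-part. We get
a matching on $GE_\chi$ with $\nu=1$ on $B\cap E$. So Proposition~\ref{crit} applies in this case too.

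\section{The local condition for the prime $2$}\label{two}

Here $\ell=2$, $q$ is odd and $n\geq2$. As $\Bbbk^\times$ has no element of order $2$, the character
$\nu$ is automatically trivial on $B\cap\spa\tau$.

The blocks of $G$ are the sets $\cE_2(G,s)$ with $s$ of odd order \cite[21.14]{CE04}. Brauer induction
from centralizers of $2$-elements respects $s$ \cite[3.2]{BM89}. The block $b$ given by $s$ has as defect
group a Sylow $2$-subgroup $D$ of
$\Sp_{2m_1}(q)\times\prod_{\Gamma\neq\{1\}}\GL^{\epsilon_\Gamma}_{m_\Gamma}(q^{\partial_\Gamma})$, where
the $m_\Gamma$ are given by the multiplicities in $s$ \cite[1.5]{CE93}.

Let $I$ be the set of pairs $i=(\Gamma,j)$ such that $2^j$ occurs in the binary expansion of $m_\Gamma$.
By \cite{CF64}, $V=\mathop\perp_{i\in I}V_i$ and $D=\prod D_i$. Here $D_i$ is a Sylow $2$-subgroup of
$C_i=\Sp_{2^{j+1}}(q)$ or $\GL^{\epsilon_\Gamma}_{2^j}(q^{\partial_\Gamma})$. The centre of $D_i$ is
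$Z(C_i)_2$, which is cyclic and contains $-1_{V_i}$. For non-central $D$ one of the following holds:
\begin{enumerate}[(I)]
\item $|I|\geq2$;
\item $|I|=1$ and $D=D'\wr C_2$, where $D'$ is the group attached to $(\Gamma,j-1)$ and $|D'|>2$;
\item $|I|=1$, $\Gamma\neq\{1\}$, and either $j=0$ and $D$ is cyclic of order at least $4$, or $j=1$ and
$D$ is semidihedral.
\end{enumerate}

A character of $b$ in the series of $st$, with $t$ a $2$-element, has height zero if and only if
$C_{G^*}(st)$ has odd index in $C_{G^*}(s)$ and its Jordan correspondent has odd degree. The first
condition means that the eigenvalues are obtained by multiplying $s$ on each $V_i$ by an element of
$Z(C_i)_2$. Different choices give different eigenvalues.

Unipotent characters of odd degree of classical groups lie in the principal series and correspond to the
characters of odd degree of the Weyl group \cite[7.4]{MS16}. By Macdonald's count \cite{Mac}, for a given
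$t$ each class $\Gamma'\neq\{\pm1\}$ thus allows $\prod2^j$ partitions, the product being over the $i$
that contribute to $\Gamma'$. The quadratic unipotent part allows $\prod2^{j+1}$ characters, the product
being over the $i=(1,j)$. These have odd degree, and $\w G$ acts on them freely through its quotient of
order $2$ if $-1$ is an eigenvalue, and trivially otherwise.

\begin{lem}\label{generic}
Let $\chi$ be a height zero character of a symplectic group of any rank. Then $\chi$ has a
$\cG_\chi$-invariant extension to $G\spa\tau$ that is trivial on $F$.
\end{lem}

\begin{proof}
We may assume $k\geq2$, so $q\equiv1\bmod4$. Let $(L,\lambda)$ be the cuspidal support of $\chi$. By the
description above, its symplectic part $\chi_c$ has no eigenvalue $\pm1$, and each class occurs in it at
most once. So $\chi_c$ is an irreducible Deligne--Lusztig character up to sign, and it lies in every
Gelfand--Graev character. Hence $R_L^G\lambda$ has a unique constituent $\chi_g$ in the Gelfand--Graev
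character defined over $\FF_p$.

That character extends to $G\spa\tau$, by letting $\tau$ act trivially on the inducing module. The
extension is $\cG$-invariant: up to conjugation in $\bG^{F_0}$, the element $\delta_{a(\sigma)}$ undoes
the effect of $\sigma$ on the inducing character. By multiplicity one, $\chi_g$ has a
$\cG_\chi$-invariant extension trivial on $F$. Now apply Proposition~\ref{hc} to $\chi_g$ and to $\chi$.
\end{proof}

\subsection{Cases (I) and (II)}
In case (I) the $V_i$ are the common eigenspaces of the involutions in $Z(D)$. In case (II) the base
group $D'\times D'$ is characteristic in $D$ \cite[9.12]{Ne64}, and the involutions in its centre give
$V=V_1\perp V_2$. Let $M<G$ and $H$ be attached to these decompositions as in \ref{wr}, with $V_0=0$.
They depend only on $D$, and $N_A(D)\leq H$.

The block $c$ of $M$ covering the product of the blocks given by the restrictions of $s$ has defect group
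$D$, and $c^G=b$. In case (I) its height zero characters are induced from the products of height zero
characters of the factors, since these lie in distinct blocks. In case (II) they are the two extensions
of each $\varphi\otimes\varphi$, with $\varphi$ of height zero.

So the same eigenvalues occur in $b$ and in $c$, with the same number of choices for each class
$\Gamma'$ and for the quadratic unipotent part. For each $\Gamma'$, choose a bijection between the two
sets of choices that depends only on the set of $j$ involved. For the quadratic unipotent part, choose
one that preserves eigenvalues and commutes with the conformal groups. By Theorem~\ref{labels} the
resulting bijection $\Omega$ is $H\times\cH$-equivariant.

It preserves the character of $Z(G)$. Indeed the quadratic unipotent parts have odd degree, so they are
trivial on $-1$, and the contribution of the other classes depends only on the eigenvalues. The
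characters in the support of $\eta$ that have the eigenvalue $-1$ have no other eigenvalue. Thus
Proposition~\ref{match} and Lemma~\ref{generic} give the matchings required in Proposition~\ref{crit},
with $\nu=1$ on $B\cap E$.

\subsection{Case (III)}
Let $T$ be the cyclic maximal torus of $C_i$ whose Sylow $2$-subgroup $T_2$ is $D$ if $j=0$, and has
index $2$ in $D$ if $j=1$. Let $x\in T_2$ have order $4$. Then $\spa x$ is characteristic in $D$, and
$x^2=-1$. We take $C$, $M$ and $H$ as in \ref{cyc}, so $|M:C|=2$.

Let $\theta_s\in\Irr(T)$ correspond to $s$. It is in general position for $C$. So the characters
$\lambda_t=\pm R_T^C(\theta_st)$, $t\in\Irr(T_2)$, form a nilpotent block of $C$ with defect group $T_2$.
The block $c$ of $M$ covering it has defect group $D$, and $c^G=b$.

If $j=0$, the block of $C$ is not $M$-stable. We send $\pm R_T^G(\theta_st)$ to $\Ind_C^M\lambda_t$,
which is an equivariant bijection.

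If $j=1$, the height zero characters of $c$ are the two extensions of $\lambda_t$, for each of the two
$t$ with $t^2=1$. Those of $b$ are the two characters with the eigenvalues of $st$, for the same $t$. An
element $\alpha\in H\times\cH$ fixing $\lambda_t$ fixes both of the latter, by Theorem~\ref{labels}. It
also fixes both extensions, as we now show.

The block $c$ is nilpotent, since it covers a nilpotent block of a subgroup of index $2$. The involutions
of $D\setminus T_2$ are all conjugate in $D$. So the subsections $(y,c_y)$ of $c$ with $y$ an involution
outside $C$ form a single $M$-class, which $\alpha$ stabilizes. The block $c_y$ has a single Brauer
character, and the generalized decomposition number of a height zero character at $(y,c_y)$ is $\pm1$
\cite{BP80}. It is preserved by $\alpha$, whereas the two extensions have opposite values outside $C$. So
$\alpha$ cannot exchange them. Hence there is an equivariant bijection $\Omega$ that sends the two
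characters with the eigenvalues of $st$ to the two extensions of $\lambda_t$.

In both cases $\lambda_t$ has multiplicity one in $\psi=\Omega(\chi)$, and $\chi$ has no eigenvalue $-1$.
So $\Ext(\psi,\w G\cap H)$ is identified with the set of extensions of $\lambda_t$ to $C_{\w G}(x)$.
These correspond to the extensions of $\theta_st$ to $C_{\w G}(T)$, and so to $Y(st)$.
Proposition~\ref{Y} now gives a matching on $\w G$. Lemma~\ref{oddpart} gives one on $GE_{\rm odd}$ with
$\nu=1$.

If $k\geq2$, then $q\equiv1\bmod4$. We may take $C=\GL_n(q)$ to be a standard split Levi subgroup. Then
$\lambda_t$ is cuspidal and $\chi$ occurs in $R_C^G\lambda_t$. By multiplicity one and
Proposition~\ref{hc}, both $\Ext(\psi,M\spa\tau)$ and $\Ext(\chi,G\spa\tau)$ are identified with
$\cE(\lambda_t)$. This is a matching on $G\spa\tau$, so Proposition~\ref{crit} applies.

\section{Proof of Theorem~\ref{A}}\label{end}

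Assume first that $(n,q)\neq(3,2)$. Then $G=\Sp_{2n}(q)$ is the universal covering group of $S$, and the
group $A$ of Notation~\ref{not} induces $\Aut(G)$. Let $\ell\neq p$, and let $D$ be a non-central defect
group. Sections~\ref{odd} and~\ref{two} provide a proper subgroup $M$ depending only on $D$, and an
equivariant bijection $\Irr_0(G\mid D)\to\Irr_0(M\mid D)$ compatible with Brauer induction. They also
verify the hypotheses of Proposition~\ref{crit}. Lemma~\ref{transfer} gives the iAMN condition.

Let $\ell=p$. Every block of positive defect has a Sylow $p$-subgroup $D$ as a defect group and is
determined by its character of $Z(G)$ \cite[6.18]{CE04}. The inductive Galois--McKay condition
\cite{Ru21,Jo22} provides $M$, an equivariant bijection preserving central characters, and central pairs
in $G\rtimes\Aut(G)_D$. The bijection is therefore compatible with Brauer induction. An automorphism of
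$G$ centralizing $D$ is inner, so the group $B/GC_A(G)$ of Lemma~\ref{nu} is trivial for this ambient
group. Lemma~\ref{transfer} applies again.

Finally let $S=\Sp_6(2)$ and $G=2.S$. All automorphisms are inner, so we can take $A=G$. We then only
need $\cH$-equivariant bijections compatible with blocks and central characters. By the character table
\cite{Atlas}, a non-central defect group is either cyclic with $\ell$ odd, or a Sylow subgroup with
$\ell\leq3$. In the second case the block is determined by its character of $Z(G)_{\ell'}$. The first
case is covered by \cite[3.4]{Na04}. The second follows from the inductive Galois--McKay condition for
this group, due to Johansson; see \cite[4.1]{RSF2}. \qed

\end{document}
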